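\documentclass[10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Gossez's approximation theorem in the Musielak-Orlicz-Sobolev spaces\\ on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the modular closure of test functions in the Musielak-Orlicz-Sobolev space $W^mL_M(\Omega)$, for every order $m$ and every open set $\Omega\subset\rn$. It consists of the Sobolev functions vanishing outside $\Omega$ whose derivatives of order less than $m$ vanish quasi everywhere on $\partial\Omega$. The function $M$ obeys the usual balance condition, but neither $M$ nor its conjugate has to be doubling. This extends the spectral synthesis theorem of Hedberg, Wolff, and Netrusov to spaces with no growth conditions, by a new and short proof.

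We also determine when the segment property can be dropped from Gossez's theorem on the weak-$^*$ closure in the Orlicz-Sobolev spaces. For $N\ge2$ the theorem holds on all open sets if and only if $t\mapsto 1+\int_1^tM^*(s)s^{-1-N/(N-1)}ds$ is doubling. In particular, it fails for $L\log L$.
\end{abstract}

\section{Introduction and statement of the results}

To solve a Dirichlet problem in a non-reflexive space, one needs to know which functions can be reached from $C_0^\infty(\Omega)$. Gossez \cite{G74,G82} proved that in the Orlicz-Sobolev spaces the weak-$^*$ closure of $C_0^\infty(\Omega)$ coincides with the modular one, provided $\Omega$ has the segment property. Ahmida, Chlebicka, Gwiazda, and Youssfi \cite{ACGY} extended this to modular functions $M=M(x,s)$ under a condition balancing the behaviour of $M$ in its two variables.

These theorems thus have two hypotheses, one on $M$ and one on $\Omega$. The first has been refined many times. Our subject is the second. We replace it by a necessary and sufficient condition on the function to be approximated, valid on every open set. In the Orlicz case we then find all $M$ for which Gossez's theorem needs no hypothesis on $\Omega$.

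\subsection*{The Musielak-Orlicz spaces}
These spaces include the Orlicz, the variable exponent, and the double-phase spaces. We refer to \cite{Mu,DHHR,HH} for the general theory and to \cite{CGSW} for the related PDEs. When both $M$ and its conjugate $M^*$ are doubling, the space is reflexive and, under a balance condition, maximal and singular operators are bounded on it. We assume neither doubling condition. So $M$ may grow linearly or exponentially, or oscillate between the two.

\subsection*{The Lavrentiev phenomenon}
An irregular dependence of $M$ on $x$ may destroy the density of smooth functions and produce a gap between two natural infima of the energy \cite{Z,ELM,BDS}. Conditions on $M$ excluding this were given in \cite{ACGY,BC,BGS}, and the optimal double-phase range for $m=1$ was recently completed by H\"ast\"o and Ok \cite{HO}. We shall see that a gap can also be created by the boundary alone, even for $M(s)=s\log(1+s)$. It disappears once the boundary values are understood in the sense of Theorem~\ref{th:main}.

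\subsection*{Approximation results in the Musielak-Orlicz spaces}
The approximations in \cite{G82,ACGY,BC} first move the support of a function into $\Omega$, by a translation or a dilation, and then mollify. This is where the segment property, or a Lipschitz boundary, is used. For $m=1$ the motion can often be replaced by a truncation, see e.g.\ \cite{HO}. For $m\ge2$ truncations leave the space.

For $M(s)=s^p$ the description of the closure on arbitrary open sets is known as the spectral synthesis theorem. It was proved by Hedberg \cite{H81} for $p>2-1/N$ and by Hedberg and Wolff \cite{HW} for all $1<p<\infty$. Netrusov gave another proof, covering the Besov and Lizorkin-Triebel scales \cite{N92}, see \cite[Chapters 9 and 10]{AH}, and he treated $W^{m,1}$ separately \cite{N94}. The axiomatic version of Hedberg and Netrusov \cite{HN} rests on vector-valued maximal inequalities. A related approximation theorem of Benkirane and Gossez \cite{BG} concerns reflexive Orlicz spaces. To our knowledge, no higher-order synthesis theorem without growth conditions was known, even for $M$ independent of $x$.

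\subsection*{The framework}
Let $N,m\ge1$ and let $\Omega\subset G\subset\rn$ be open sets. The set $G$ is the one on which $M$ is given, and the choices of interest are $G=\Omega$ and $G=\rn$. Throughout, $M:G\times[0,\infty)\to[0,\infty)$ is measurable in $x$, convex in $s$, and vanishes exactly for $s=0$. We write
\[
\varrho(v)=\int M(x,|v(x)|)\,dx .
\]
The space $L_M$ (resp.\ $E_M$) consists of the functions with $\varrho(\lambda v)<\infty$ for some (resp.\ every) $\lambda>0$, and carries the Luxemburg norm. The space $W^mL_M(\Omega)$ consists of the functions $u$ with $D^\alpha u\in L_M(\Omega)$ for $|\alpha|\le m$. We say that $u_j\to u$ \emph{modularly} in $W^mL_M(\Omega)$ if there is $\lambda>0$ such that $\varrho(D^\alpha(u_j-u)/\lambda)\to0$ for all $|\alpha|\le m$. The topologies $\sigma(L_M,L_{M^*})$ and $\sigma(L_M,E_{M^*})$ are likewise applied to all derivatives. By $D^ku$ we denote the array of the derivatives of order $k$.

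\subsubsection*{Assumptions in the case without growth conditions}
\begin{enumerate}[(H1)]
\item On bounded subsets of $G$ the function $M(\cdot,1)$ is bounded and bounded away from zero.
\item There is $A\ge1$ such that for $x,y\in G$ and $s\ge0$
\[
M(x,s/A)\le M(y,s)+1\qquad\text{whenever}\quad |x-y|\le 1/A\quad\text{and}\quad |x-y|^NM(y,s)\le1 .
\]
\end{enumerate}
Condition (H2) is a form of condition (A1) of \cite{HH}. We do not address its optimality, nor anisotropic modular functions.

\subsubsection*{Examples}
The following functions satisfy (H1) and (H2), see Appendix.
\begin{enumerate}
\item Every $M$ independent of $x$, including $M(s)=s$.
\item Every $M$ satisfying either of the two sets of hypotheses of \cite{ACGY}, with $G=\Omega$.
\item $s^{p(x)}$ and $s^{p(x)}\log(e+s)$, where $p\ge1$ is bounded and log-H\"older continuous.
\item $s^p+a(x)s^q$, where $a\ge0$ is bounded and $\alpha$-H\"older continuous, $1\le p\le q$, and $q/p\le1+\alpha/N$.
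\end{enumerate}

\subsubsection*{Exceptional sets}
By a measure we mean a nonnegative finite Borel measure with compact support in $\rn$. For an integer $l\ge1$ its fractional maximal function is
\[
\cF_l\mu(y)=\sup_{0<r\le1}r^{l-N}\mu(B(y,r)).
\]
\begin{definition}
A measure $\mu$ is \emph{$l$-admissible} if $\cF_l\mu\in L_{M^*}(G)$. A property holds \emph{$l$-quasi everywhere} on a set if it holds there $\mu$-almost everywhere for every $l$-admissible $\mu$.
\end{definition}

A function $v$ has \emph{approximate limit zero} at $x$ if $\{|v|>t\}$ has density zero at $x$ for every $t>0$. It has \emph{approximate lower limit zero} at $x$ if $\{|v|\le t\}$ has positive upper density at $x$ for every $t>0$.

\subsection*{The results}

\begin{theorem}\label{th:main}
Let $\Omega$ be an arbitrary open set, let $M$ satisfy (H1) and (H2), and let $u\in W^mL_M(\Omega)$ be extended by zero to $\rn$. The following conditions are equivalent.
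\begin{enumerate}[(i)]
\item There exist $u_j\in C_0^\infty(\Omega)$ converging to $u$ modularly in $W^mL_M(\Omega)$.
\item $u$ belongs to the $\sigma(L_M,L_{M^*})$-closure of $C_0^\infty(\Omega)$.
\item $u\in W^{m,1}_{loc}(\rn)$ and, for $k=0,\dots,m-1$, the approximate limit of $D^ku$ is zero $(m-k)$-quasi everywhere on $\partial\Omega$.
\item Condition (iii) holds with the approximate lower limit in place of the approximate limit.
\item There exist $\eta_j\in C_0^\infty(\Omega)$ with $0\le\eta_j\le1$ and $\eta_j\to1$ a.e.\ in $\Omega$, such that
\[
\|D^\alpha(\eta_ju)-\eta_jD^\alpha u\|_{L_M(\Omega)}\to0\qquad\text{for all }|\alpha|\le m .
\]
\end{enumerate}
\end{theorem}

The next theorem shows that the exceptional sets above are the natural ones. For $M(s)=s^p$ it is a classical consequence of the Muckenhoupt-Wheeden inequality \cite{MW}, closely related to Wolff's inequality \cite{HW}. For $M(s)=s$ it goes back to Maz'ya \cite{Mz} and to Meyers and Ziemer \cite{MZ}.

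\begin{theorem}\label{th:dual}
Let $M$ satisfy (H1) and (H2) on $G=\rn$. A measure $\mu$ is $l$-admissible if and only if there is $C$ such that $|\int\phi\,d\mu|\le C\sum_{|\alpha|\le l}\|D^\alpha\phi\|_{L_M(\rn)}$ for all $\phi\in C_0^\infty(\rn)$.
\end{theorem}

\begin{remark}
Let $G=\rn$. For $M(s)=s^p$ with $1<p<\infty$, the exceptional Borel sets are those of zero Bessel capacity $C_{l,p}$, see \cite[Chapter 2]{AH}. For $M(s)=s$ and $l\le N$, they are the $\mathcal H^{N-l}$-null sets, by Frostman's lemma. Hence Theorem~\ref{th:main} contains the known synthesis theorems for $W^{m,p}$, $1\le p<\infty$.
\end{remark}

\subsubsection*{The sharp result in the Orlicz spaces}
Let $M=M(s)$ be an $N$-function, that is, $M(s)/s$ tends to $0$ at zero and to $\infty$ at infinity. Following Gossez, denote by $W_0^mL_M(\Omega)$ the $\sigma(L_M,E_{M^*})$-closure of $C_0^\infty(\Omega)$. For $N\ge2$ put $N'=N/(N-1)$ and
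\[
S(t)=1+\int_1^tM^*(s)\,s^{-1-N'}\,ds\quad\text{for }t\ge1,\qquad S(t)=1\quad\text{for }0\le t\le1 .
\]
An integral of this form also governs Cianchi's sharp Sobolev embedding \cite{Ci}.

\begin{theorem}\label{th:gossez}
Let $N\ge2$, $m\ge1$, and let $M=M(s)$ be an $N$-function. The following conditions are equivalent.
\begin{enumerate}[(a)]
\item For every open $\Omega\subset\rn$, each element of $W_0^mL_M(\Omega)$ is a modular limit of functions from $C_0^\infty(\Omega)$.
\item The same holds for every bounded connected open $\Omega\subset\rn$.
\item There is $K$ such that $S(2t)\le KS(t)$ for all $t\ge1$.
\end{enumerate}
\end{theorem}

Condition (c) holds if $M^*$ is doubling near infinity, and also if $S$ is bounded. It forces $M^*$ to grow at most polynomially. So it fails for $M(s)=s\log(1+s)$, and there Gossez's theorem is false without a hypothesis on the domain.

\subsubsection*{The Musielak-Orlicz spaces and variational problems}
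Conjecture~1 of \cite{ACGY} concerns functions of which only the top-order derivatives are assumed to lie in $L_M$, and whose support is compact in $\Omega$. The following corollary contains it and allows the support to reach the boundary.

\begin{corollary}\label{co:conj}
Let $\Omega$ be bounded and let $M$ satisfy (H1) and (H2). Let $u\in W^{m,1}(\rn)$ vanish a.e.\ outside $\Omega$, with $D^mu\in L_M(\Omega)$. Suppose that $\rn\setminus\Omega$ has positive upper density at each point of $\partial\Omega\cap\supp u$. Then there exist $u_j\in C_0^\infty(\Omega)$ converging to $u$ in $W^{m,1}(\Omega)$ and modularly in $W^mL_M(\Omega)$.
\end{corollary}

\begin{corollary}\label{co:gap}
Let $\Omega$ be an arbitrary open set, let $M$ satisfy (H1) and (H2), and let $D^mu_0\in E_M(\Omega)$. Denote by $X$ the set of $v\in W^mL_M(\Omega)$ satisfying condition (iv) of Theorem~\ref{th:main}. Then
\[
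\inf_{v\in X}\int_\Omega M(x,|D^m(u_0+v)|)\,dx=\inf_{v\in C_0^\infty(\Omega)}\int_\Omega M(x,|D^m(u_0+v)|)\,dx .
\]
\end{corollary}

With $W_0^mL_M(\Omega)$ in place of $X$ this equality may fail, see Remark~\ref{rem:gap}.

\subsection*{Organization of the paper}
Section~\ref{s2} collects the standard tools and Section~\ref{s3} states the auxiliary lemmas. The theorems are proved in Section~\ref{s4}. The proofs of the examples, the lemmas, and the corollaries are in Appendix.

The main proof runs as follows. Duality reduces the construction of $\eta_j$ to a covering problem with a single weight $h\in L_{M^*}$. If no cheap covering exists, Frostman's method gives a measure on $\partial\Omega$. At almost every point of this measure one derivative $D^ku$ dominates all the others at small scales. A boxing argument then shows that $D^ku$ stays away from zero on a set carrying an admissible measure, which contradicts (iv). Young's inequality on single balls replaces the maximal theorem throughout. The idea of comparing local Taylor polynomials with the local energy comes from Netrusov's proof \cite[Chapter 10]{AH}, and the cut-off functions are those of Harvey and Polking \cite{HP}.

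\section{Background}\label{s2}
Balls are open, $r_B$ is the radius of $B$, and $tB$ is the concentric ball of radius $tr_B$. Functions given on $\Omega$ or on $G$ are extended by zero, and $M(y,0)=M^*(y,0)=0$ for all $y\in\rn$. By $J_\ve$ we denote the standard mollifier. The letter $C$ stands for constants which may change from line to line.

The conjugate function $M^*(x,t)=\sup_{s\ge0}\{st-M(x,s)\}$ satisfies Young's inequality $st\le M(x,s)+M^*(x,t)$. We use the following standard facts, see \cite{Mu} and \cite[Section 2.7]{DHHR}.
\begin{itemize}
\item A function $w$ belongs to $L_{M^*}$ if and only if $vw\in L^1$ for every $v\in L_M$, and H\"older's inequality holds.
\item $E_M$ is a Banach space, and every continuous functional on it is given by integration against an element of $L_{M^*}$.
\item Modular convergence implies convergence in $\sigma(L_M,L_{M^*})$.
\end{itemize}
By (H1), bounded functions with bounded support belong to $L_M\cap L_{M^*}$. Hence the elements of both spaces are integrable on bounded sets. By (H2), $M(\cdot,s)$ is bounded on compact subsets of $G$ for every $s$. Hence bounded functions with compact support in $\Omega$ belong to $E_M(\Omega)$.

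For the covering theorems, the differentiation of measures, and the relative isoperimetric inequality we refer to \cite{EG}. If $\phi\in W^{1,1}_{loc}(\rn)$, $w\ge0$ is a Borel function, and $P_t$ is the perimeter measure of $\{\phi>t\}$, then the coarea formula reads
\begin{equation}\label{coarea}
\int_a^b\!\!\int w\,dP_t\,dt=\int_{\{a<\phi<b\}}|\nabla\phi|\,w\,dx .
\end{equation}

Let $u\in W^{m,1}(B)$, $r=r_B$, and $k<m$. Sobolev's integral representation \cite[Section 1.1.10]{Mz} bounds $r^{k-m}|D^ku(y)|$ by averages of the derivatives of order less than $m$ and by $Cr^{-1}\int_B|y-z|^{1-N}|D^mu(z)|\,dz$. Therefore, for a.e.\ $y\in B$,
\begin{equation}\label{repr}
r^{k-m}|D^ku(y)|\le C\sum_{i<m}r^{i-m}\fint_B|D^iu|+\frac Cr\int_0^{4r}\Big(\fint_{B(y,t)}|D^mu|\one_B\Big)dt .
\end{equation}

\section{Auxiliary results}\label{s3}
In this section $M$ satisfies (H1) and (H2). The first lemma is a version of the Jensen-type key estimate of \cite{DHHR,HH}, and the second is essentially known, cf.\ \cite{ACGY,BC}.

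\begin{lemma}\label{l:jensen}
Let $g\ge0$ vanish outside $G$, let $B$ be a ball, and put $D=1+\fint_BM(y,g(y))\,dy$. Let $x\in G$ satisfy $|x-y|\le d\le1/A$ for all $y\in B$. If $d^ND\le1$, then
\[
M\Big(x,\frac1{2A}\fint_Bg\Big)\le3D .
\]
\end{lemma}

\begin{lemma}\label{l:moll}
\begin{enumerate}[(a)]
\item There is $C_0=C_0(N,A)$ such that $\varrho((J_\ve*v-v)/C_0)\to0$ as $\ve\to0$, whenever $v$ has compact support in $\Omega$ and $\varrho(v)<\infty$.
\item Let $\phi\in W^{1,1}(\rn)$ have bounded support and vanish a.e.\ outside $\Omega$, and let $\nabla\phi\in L_M(\Omega)$. Then $\phi\in L_M(\Omega)$. If $\supp\phi\subset\Omega$, then $\phi\in E_M(\Omega)$.
\end{enumerate}
\end{lemma}

Next comes a weighted form of the classical boxing inequality.

\begin{lemma}\label{l:box}
Let $\mu$ be a measure, let $w\ge0$ be a Borel function, and let $0\le\phi\in W^{1,1}_{loc}(\rn)$. Call a ball $B$ \emph{controlled} if $r_B\le1$ and $\mu(B)\le r_B^{N-1}\inf_Bw$.
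\begin{enumerate}[(a)]
\item Let $0<\tau<1$, $0\le a<b$, and let $Z$ be a Borel set. Suppose that for every $t\in(a,b)$, each point of $Z$ is the centre of a controlled ball $B$ with $|B\cap\{\phi>t\}|=\tau|B|$. Then
\[
(b-a)\,\mu(Z)\le C(N,\tau)\int_{\{a<\phi<b\}}|\nabla\phi|\,w\,dx .
\]
\item Suppose that all balls of radius at most $s_0$ centred in $\supp\mu$ are controlled and contained in a set $U$. If $\phi$ is continuous or $\mu$ is absolutely continuous, then
\[
\int\phi\,d\mu\le C\int_U|\nabla\phi|\,w\,dx+Cs_0^{-N}\mu(\rn)\int_U\phi\,dx .
\]
\end{enumerate}
\end{lemma}

We shall need fractional maximal functions of set functions which are only close to being measures. Fix
\[
\kappa=4\sqrt N,\qquad \Lambda=8\kappa .
\]
Let $E\ne\emptyset$ be compact, let $0<\delta\le1/4$, and put $U=\{\dist(\cdot,E)<1\}$. For $j\ge0$ let $\cB_j$ consist of the balls of radius $\Lambda^{-j}\delta$ centred at the points of a maximal $\frac12\Lambda^{-j}\delta$-separated subset of $E$. Put $\cB=\bigcup_j\cB_j$. These families have three properties.
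\begin{itemize}
\item Each $\cB_j$ is finite and its overlap is bounded in terms of $N$.
\item Each ball $B$ centred in $E$ with $r_B\le\delta/2$ lies in a ball $B^\sharp\in\cB$ of radius between $2r_B$ and $2\Lambda r_B$.
\item Each $B\in\cB_{j+1}$ has a \emph{parent} $\widehat B\in\cB_j$ with $4\kappa B\subset\widehat B$.
\end{itemize}
We call $\nu:\cB\to[0,\infty)$ a \emph{packing function} if, with a constant independent of $B\in\cB$ and $i$,
\begin{equation}\label{pack}
\sum_{B'\in\cB_i,\ B'\subset B}\nu(B')\le C\Big(\frac{r_B}{\Lambda^{-i}\delta}\Big)^{1/2}\nu(B).
\end{equation}
Then $\nu(B)\le C\nu(\widehat B)$. Summing a geometric series, we also get
\begin{equation}\label{carl}
\sum_{B'\in\cB,\ B'\subset B}r_{B'}^l\,\nu(B')\le C\,r_B^l\,\nu(B)\qquad\text{for }l\ge1 .
\end{equation}
With $\nu$ we associate the lower semicontinuous weights
\[
w_l=\sup_{B\in\cB}r_B^{l-N}\nu(B)\one_B .
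\]
If $\mu$ is a measure and $E=\supp\mu$, then $\nu=\mu$ is a packing function. In that case, passing to the balls $B^\sharp$ shows that
\begin{equation}\label{compare}
w_l\le C\cF_l\mu\le C(w_l+\one_U),\qquad \mu(B)\le Cr_B^{N-1}\inf_Bw_1\quad\text{for $B$ centred in $E$, $r_B\le\delta/2$.}
\end{equation}

\begin{lemma}\label{l:chain}
Let $\nu$ be a packing function and $l\ge1$. There is $C$ such that for all $v\in W^{l,1}_{loc}(\rn)$
\[
\int|\nabla v|\,w_1\,dx\le C\int|D^lv|\,w_l\,dx+C\sum_{i=1}^l\int_U|D^iv|\,dx .
\]
\end{lemma}

For a fixed $l$, call $B\in\cB\setminus\cB_0$ a \emph{peak ball} if $r_B^{l-N}\nu(B)>r_{\widehat B}^{l-N}\nu(\widehat B)$. The following lemma is our substitute for the maximal theorem.

\begin{lemma}\label{l:weight}
Let $\nu$ be a packing function, let $l\ge1$, and let $\delta$ be sufficiently small in terms of $N$ and $A$. Suppose that there is $0\le h\in L_{M^*}(G)$ such that
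\[
r_B^l\,\nu(B)\le\int_{\kappa B}h\,dx\qquad\text{for every peak ball }B .
\]
Then $w_l\in L_{M^*}(G)$.
\end{lemma}

\begin{lemma}\label{l:distr}
Let $\mu$ be a measure and $1\le l<N$. There are $C$ and $s_0>0$ such that
\[
|\{\cF_l\mu>s'\}|\le C\,(s/s')^{N'}\,|\{\cF_l\mu>2^{-N}s\}|\qquad\text{for }s'\ge s\ge s_0 .
\]
\end{lemma}

\section{Proofs of main results}\label{s4}
\subsubsection*{Proof of Theorem \ref{th:main}}
The implication (i)$\Rightarrow$(ii) was recalled in Section~\ref{s2}, and (iii)$\Rightarrow$(iv) is obvious.

\medskip\noindent\textbf{(ii)$\Rightarrow$(iii).}
Let $0\le\omega\in L_{M^*}(\Omega)$. Bounded multiples of $\omega$ belong to $L_{M^*}(\Omega)$. So the Hahn-Banach theorem in $L^1(\omega\,dx)$ gives $u_j\in C_0^\infty(\Omega)$ with
\begin{equation}\label{wl1}
\sum_{|\alpha|\le m}\int_\Omega|D^\alpha(u-u_j)|\,\omega\,dx\to0 .
\end{equation}
Taking for $\omega$ the indicator functions of large balls, we see that $u\in W^{m,1}_{loc}(\rn)$ and that its derivatives vanish a.e.\ outside $\Omega$.

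Let $k<m$, $l=m-k$, and let $\mu\ne0$ be $l$-admissible. We may assume that $E=\supp\mu\subset\partial\Omega$. Take $\nu=\mu$ and $\omega=\cF_l\mu+\one_U$, and put $\phi_j=|D^k(u-u_j)|$. By \eqref{wl1}, \eqref{compare}, and Lemma~\ref{l:chain},
\[
\int_U\phi_j\,dx\to0,\qquad\int|\nabla\phi_j|\,w_1\,dx\to0 .
\]
Fix $b>0$ and $\tau\in(0,1)$. Let $Z$ be the set of $x\in E$ at which $\{|D^ku|>b\}$ has upper density greater than $\tau$. Let $x\in Z$ and $t\in(b/2,b)$. Since $u_j=0$ near $x$, the set $\{\phi_j>t\}$ fills more than the fraction $\tau$ of arbitrarily small balls centred at $x$. It fills less than this fraction of $B(x,\delta/2)$ when $j$ is large, independently of $x$ and $t$. By continuity, the fraction equals $\tau$ for an intermediate radius.

By \eqref{compare} and Lemma~\ref{l:box}(a), $b\,\mu(Z)\le C\int|\nabla\phi_j|w_1\,dx\to0$. Letting $b$ and $\tau$ tend to zero gives (iii).

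\medskip\noindent\textbf{(v)$\Rightarrow$(i).}
Multiplying $u$ by a constant, we may assume that $\varrho(D^\alpha u)<\infty$ for $|\alpha|\le m$. By dominated convergence, $\varrho((1-\eta_j)D^\alpha u)\to0$. Hence $\varrho(D^\alpha(\eta_ju-u)/2)\to0$, and $\varrho(D^\alpha(\eta_ju)/2)<\infty$ for large $j$. By Lemma~\ref{l:moll}(a), the functions $J_{\ve_j}*(\eta_ju)$ converge to $u$ modularly if $\ve_j\to0$ fast enough.

\medskip\noindent\textbf{(iv)$\Rightarrow$(v).} This is the main part. We divide it into six steps.

\medskip\noindent\emph{Step 1. Reduction to a covering problem.}
Given $0\le h\in L_{M^*}(\Omega)$ and a closed dyadic cube $Q$ of side $\ell_Q$, put
\[
c(Q)=\sum_{k<m}\ell_Q^{k-m}\int_{2Q}|D^ku|\,h\,dx .
\]
We shall prove the following statement.

\smallskip\noindent\textbf{Claim.} \emph{For every such $h$, every compact $F\subset\partial\Omega$, and all $\ve,\ell\in(0,1)$, the set $F$ is covered by finitely many distinct closed dyadic cubes which meet $F$, have sides at most $\ell$, and satisfy $\sum c(Q)<\ve$.}
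\smallskip

Let us deduce (v) from the Claim. For $\eta\in C_0^\infty(\Omega)$ put $R_\alpha\eta=D^\alpha(\eta u)-\eta D^\alpha u$. This expression involves only derivatives of $u$ of order less than $m$, so $R_\alpha\eta\in E_M(\Omega)$ by Lemma~\ref{l:moll}(b). The vectors $(1-\eta,(R_\alpha\eta)_{|\alpha|\le m})$ with $0\le\eta\le1$ form a convex subset of the Banach space $L^1(\Omega,e^{-|x|}dx)\times\prod_\alpha E_M(\Omega)$. It suffices to show that $0$ lies in its closure. If it does not, the Hahn-Banach theorem provides $c_0>0$ and $0\le h\in L_{M^*}(\Omega)$ such that, for all these $\eta$,
\begin{equation}\label{sep}
\int_\Omega(1-\eta)e^{-|x|}dx+\sum_\alpha\int_\Omega|R_\alpha\eta|\,h\,dx\ge c_0 .
\end{equation}

Let $R\ge1$ and $\chi_R=\chi(\cdot/R)$, where $\chi\in C_0^\infty(B(0,2))$, $0\le\chi\le1$, and $\chi=1$ on $B(0,1)$. Apply the Claim to $F=\partial\Omega\cap\overline{B(0,2R)}$. For each cube of the covering choose $\psi_Q\in C_0^\infty(2Q)$ with $0\le\psi_Q\le1$, $\psi_Q=1$ near $Q$, and $|D^i\psi_Q|\le C\ell_Q^{-i}$ for $i\le m$. The restriction to $\Omega$ of
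\[
\eta=\chi_R\prod_Q(1-\psi_Q)
\]
belongs to $C_0^\infty(\Omega)$. A point lies in boundedly many cubes $2Q$ of each size. So for $1\le i\le m$ the Leibniz rule gives
\[
|D^i\eta|\le\frac CR+C\Big(\sum_Q\ell_Q^{-1}\one_{2Q}\Big)^i\le\frac CR+C\sum_Q\ell_Q^{-i}\one_{2Q}.
\]
The left-hand side of \eqref{sep} is therefore at most
\[
\int_{|x|>R}e^{-|x|}dx+\big|\{x\in\Omega:\dist(x,F)\le2\sqrt N\ell\}\big|+\frac CR\sum_{k<m}\int_\Omega|D^ku|\,h\,dx+C\ve .
\]
Since $F\cap\Omega=\emptyset$, this is less than $c_0$ if we choose first $R$ large and then $\ell$ and $\ve$ small. This contradiction proves (v).

\medskip\noindent\emph{Step 2. A Frostman measure.}
Suppose that the Claim fails for some $h,F,\ve,\ell$. Put $g=|D^mu|$. Multiplying $u$ and $h$ by constants, we may assume that $M(\cdot,g)$ and $M^*(\cdot,h)$ are integrable. Then
\[
f=\big(M(\cdot,g)+M^*(\cdot,h)+h+1\big)\one_\Omega\in L^1_{loc}(\rn),\qquad f=0\ \text{ on }F .
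\]

Consider the finite forest of closed dyadic cubes which meet $F$ and have sides in $[2^{-n},\ell]$. Every cut of this forest covers $F$, so it has cost $\sum c(Q)\ge\ve$. By the max-flow min-cut theorem, as in the usual proof of Frostman's lemma, we can assign masses of total size at least $\ve$ to the leaves so that the mass below each $Q$ is at most $c(Q)$. Place the mass of each leaf at one of its points in $F$, and pass to a weak limit as $n\to\infty$.

A ball $B$ meets boundedly many dyadic cubes of side in $(r_B/2,r_B]$, and their doubles lie in $\kappa B$. So we obtain a measure $\mu\ne0$ on $F$ with
\[
\mu(B)\le C\sum_{k<m}r_B^{k-m}\int_{\kappa B}|D^ku|\,h\,dx\qquad\text{for }r_B\le\ell .
\]

Define
\[
\gamma(B)=\sum_{i=0}^mr_B^{i-m}\fint_B|D^iu| .
\]
Let $B$ be a sufficiently small ball, let $y\in B\cap\Omega$, and let $t\le4r_B$. Lemma~\ref{l:jensen} applies to $g\one_B$ on $B(y,t)$, by the absolute continuity of $\int M(\cdot,g)$. Together with Young's inequality it gives
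\[
\frac{h(y)}{2A}\fint_{B(y,t)}g\one_B\le M^*(y,h(y))+3+3\fint_{B(y,t)}M(\cdot,g)\one_B .
\]
The integral of the right-hand side over $y\in B\cap\Omega$ is at most $C\int_Bf$. Using this and \eqref{repr} on $\kappa B$, we find that all sufficiently small balls satisfy
\begin{equation}\label{frost}
\mu(B)\le C\gamma(\kappa B)\int_{\kappa B}h\,dx+C\int_{\kappa B}f\,dx .
\end{equation}

The measures $f\,dx$ and $\mu$ are mutually singular. Hence $\mu$-a.e.\ $x$ satisfies
\begin{equation}\label{typical}
\lim_{r\to0}\frac{\int_{B(x,r)}f}{\mu(B(x,r))}=0,\qquad\liminf_{r\to0}\frac{\mu(B(x,r))}{r^N}>0 .
\end{equation}

\medskip\noindent\emph{Step 3. The derivatives of order $m$ are negligible.}
Fix $x$ satisfying \eqref{typical}. Put $r_j=\kappa^{-j}r_0$, with $r_0$ so small that \eqref{frost} applies, and $B_j=B(x,r_j)$. Write $\mu_j=\mu(B_j)$, $f_j=\int_{B_j}f$, $\gamma_j=\gamma(B_j)$, and
\[
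b_{k,j}=r_j^{k-m}\Big|\fint_{B_j}D^ku\Big|\quad(k<m),\qquad b_{m,j}=\theta_j=\fint_{B_j}g .
\]
The Poincar\'e inequality, applied repeatedly, gives
\begin{equation}\label{poinc}
r_j^{k-m}\fint_{B_j}\Big|D^ku-\fint_{B_j}D^ku\Big|\le C\sum_{i>k}b_{i,j}\qquad(k<m).
\end{equation}
Hence $\gamma_j$ is comparable with $\sum_{i\le m}b_{i,j}$, and
\begin{equation}\label{rec}
|b_{k,j+1}-\kappa^{m-k}b_{k,j}|\le C_1\sum_{i>k}b_{i,j}\qquad(k<m).
\end{equation}
For $0\le n\le m$ put $\rho_{n,j}=\sum_{k<n}(1+C_1)^kb_{k,j}$. We sum \eqref{rec} over $k<n$ with these weights. The error terms with $i<n$ add up to at most $\rho_{n,j}$. As $\kappa\ge4$, we get
\begin{equation}\label{grow}
\rho_{n,j+1}\ge3\kappa^{m-n}\rho_{n,j}-C_2\sum_{i\ge n}b_{i,j}.
\end{equation}

We claim that $\gamma_j>0$ for large $j$ and that
\begin{equation}\label{thin}
\theta_j/\gamma_j\to0 .
\end{equation}
Otherwise there is $K\ge C_2$ such that $\rho_{m,j}\le K\theta_j$ for infinitely many $j$. By \eqref{grow}, $\rho_{m,i}\le\frac13(\rho_{m,i+1}+C_2\theta_i)$. So for each such $j$, backward induction gives $\rho_{m,i}\le K\max_{p\le j}\theta_p$ for $i\le j$. Thus, with $K'$ independent of $j$,
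\begin{equation}\label{record}
\gamma_i\le K'\max_{p\le j}\theta_p\qquad\text{for all }i\le j .
\end{equation}
Call an index $i$ \emph{doubling} if $\mu_i\le\kappa^{N+1}\mu_{i+1}$. By \eqref{typical} there are infinitely many doubling indices, and $f_i=o(\mu_i)$.

If the sequence $(\theta_p)$ is bounded, then so is $(\gamma_i)$. Since $h\le f$, inequality \eqref{frost} yields $\mu_{i+1}\le Cf_i=o(\mu_i)$. This is impossible along doubling indices.

If $(\theta_p)$ is unbounded, then \eqref{record} gives arbitrarily large $p$ such that $\gamma_i\le K'\theta_p$ for all $i\le p$. Let $i$ be the largest doubling index less than $p$. Then $i\to\infty$ as $p\to\infty$, and $\mu_{i+1}\ge\kappa^{(N+1)(p-1-i)}\mu_p$. Consequently,
\begin{equation}\label{small}
f_i+\kappa^{N(p-i)}f_p=o(\mu_{i+1})\qquad\text{as }p\to\infty .
\end{equation}
In particular, $r_i^N(1+\fint_{B_p}M(\cdot,g))\to0$. So Lemma~\ref{l:jensen} applies to the ball $B_p$ and every point of $B_i\cap\Omega$, with $d=2r_i$. By Young's inequality,
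\[
\theta_p\int_{B_i}h\le2A\int_{B_i\cap\Omega}\Big(M^*(\cdot,h)+3+3\fint_{B_p}M(\cdot,g)\Big)\le C\big(f_i+\kappa^{N(p-i)}f_p\big).
\]
Now \eqref{frost} and \eqref{small} give $\mu_{i+1}=o(\mu_{i+1})$, which is absurd. This proves \eqref{thin}.

\medskip\noindent\emph{Step 4. One derivative dominates.}
For the same $x$, let $k$ be the largest index for which $b_{k,j}/\gamma_j$ does not tend to zero. By \eqref{thin}, $k<m$. Put $l=m-k$ and $e_j=\sum_{i>k}b_{i,j}$. Then $e_j=o(\gamma_j)$, and $\gamma_j\le C(\rho_{k,j}+b_{k,j})$ for large $j$.

Suppose that $b_{k,j}\le\rho_{k,j}/(2C_2)$ for a sufficiently large $j$. Then \eqref{grow} gives $\rho_{k,j+1}\ge2\kappa^l\rho_{k,j}$, while \eqref{rec} gives $b_{k,j+1}\le\kappa^lb_{k,j}+C_1e_j$. So the ratio $y_j=b_{k,j}/\rho_{k,j}$ satisfies
\[
y_{j+1}\le\tfrac12y_j+Ce_j/\gamma_j\le1/(2C_2).
\]
By induction this holds for all later indices, and so $y_j\to0$. That contradicts the choice of $k$. Therefore, for large $j$, we have $\gamma_j\le Cb_{k,j}$ and $e_j=o(b_{k,j})$.

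Write $V_B=\fint_BD^ku$. We use \eqref{poinc} and compare an arbitrary ball $B=B(x,r)$ with the smallest $B_j$ containing it. This shows that $V_B\ne0$ for small $r$ and that
\begin{equation}\label{dom}
\fint_B|D^ku-V_B|=o(|V_B|),\qquad\gamma(B)\le Cr^{-l}|V_B|\qquad\text{as }r\to0 .
\end{equation}

\medskip\noindent\emph{Step 5. A weight in $L_{M^*}$.}
By Egorov's theorem there is a compact set $E\subset F$ with $\mu(E)>0$ on which $k$ is constant, and on which \eqref{dom} and the first limit in \eqref{typical} hold uniformly. Choose $\delta$ so small that all balls centred in $E$ with radius at most $2\delta$ satisfy $V_B\ne0$, the bound on $\gamma(B)$ in \eqref{dom}, and
\begin{equation}\label{flat}
\fint_B|D^ku-V_B|\le\tfrac18(2\Lambda)^{-N}|V_B| .
\end{equation}
If $B'\subset B$ are two such balls and $r_B\le2\Lambda r_{B'}$, then
\begin{equation}\label{slow}
\tfrac12|V_B|\le|V_{B'}|\le2|V_B| .
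\end{equation}
Now let $B'\subset B$ be any two balls centred in $E$ with $r_B\le\delta$. Enlarge $B'$ repeatedly by factors at most $\Lambda$, up to the radius $2r_B$. Since $\Lambda\ge4$, estimate \eqref{slow} gives $|V_B|\le C(r_B/r_{B'})^{1/2}|V_{B'}|$. Hence
\[
\nu(B)=\mu(B)/|V_B|
\]
is a packing function on the family $\cB$ built on $E$. Let $w_1,w_l$ be its weights.

If $B$ is a peak ball, then $\mu(\kappa B)\le\mu(\widehat B)\le2\Lambda^N\mu(B)$. So, by \eqref{typical}, the last term in \eqref{frost} is at most $\frac12\mu(B)$ if $\delta$ is small enough. By \eqref{dom} and \eqref{slow}, the remaining term gives
\[
r_B^l\,\nu(B)\le C\int_{\kappa B}h\,dx .
\]
Lemma~\ref{l:weight} yields $w_l\in L_{M^*}(G)$, and in particular $\int gw_l\,dx<\infty$. Put $\phi=|D^ku|$. Applying Lemma~\ref{l:chain} to the components of $D^ku$, we obtain
\begin{equation}\label{finite}
\int|\nabla\phi|\,w_1\,dx<\infty .
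\end{equation}

\medskip\noindent\emph{Step 6. The dominating derivative does not vanish.}
For $n\in\mathbb Z$ let $Z_n$ be the set of $x\in E$ for which the function $r\mapsto|V_{B(x,r)}|$ takes on $(0,\delta/2]$ both a value less than $2^{n-1}$ and a value greater than $2^{n+2}$.

By \eqref{flat}, $\frac12|V_B|\le\phi\le\frac32|V_B|$ on at least three quarters of each of these balls. Let $x\in Z_n$ and $2^n<t<2^{n+1}$. By continuity there is a ball $B$ centred at $x$, with $r_B\le\delta/2$, exactly half of which lies in $\{\phi>t\}$. For this ball $|V_B|\le2t$. Thus, by \eqref{slow},
\[
\mu(B)\le\nu(B^\sharp)\,|V_{B^\sharp}|\le C\,2^n\,r_B^{N-1}\inf_Bw_1 .
\]
Lemma~\ref{l:box}(a), with $w=C2^nw_1$, gives
\[
\mu(Z_n)\le C\int_{\{2^n<\phi<2^{n+1}\}}|\nabla\phi|\,w_1\,dx .
\]
By \eqref{finite}, $\sum_n\mu(Z_n)<\infty$. So $\mu$-a.e.\ point of $E$ belongs to finitely many sets $Z_n$ only. At such a point the positive function $|V_{B(x,r)}|$ is bounded and bounded away from zero. Hence there are $K$ and a compact set $E'\subset E$ with $\mu(E')>0$ such that
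\[
1/K\le|V_{B(x,r)}|\le K\qquad\text{for }x\in E',\ 0<r\le\delta/2 .
\]

Let $\mu'$ be the restriction of $\mu$ to $E'$. If $r\le\delta/4$ and $B(y,r)$ contains a point $x\in E'$, then $B(y,r)\subset B^\sharp$ for $B=B(x,2r)$. It follows that $\mu'(B(y,r))\le2K\nu(B^\sharp)$. Therefore $\cF_l\mu'\le C(w_l+\one_U)$, and $\mu'$ is a nonzero $l$-admissible measure on $\partial\Omega$.

On the other hand, by \eqref{dom}, the set $\{|D^ku|\le1/(2K)\}$ has density zero at every point of $E'$. As $l=m-k$, this contradicts (iv). The Claim, and with it the theorem, is proved.\qed

\subsubsection*{Proof of Theorem \ref{th:dual}}
Let $\mu\ne0$, $E=\supp\mu$, and $\nu=\mu$, with $\delta$ as in Lemma~\ref{l:weight}. If $\mu$ is $l$-admissible, then \eqref{compare}, Lemma~\ref{l:box}(b), and Lemma~\ref{l:chain} give
\[
\int|\phi|\,d\mu\le C\sum_{i\le l}\int|D^i\phi|\,(\cF_l\mu+\one_U)\,dx\qquad\text{for }\phi\in C_0^\infty(\rn),
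\]
and it remains to use H\"older's inequality.

Conversely, suppose that the estimate holds. The Hahn-Banach theorem in a product of copies of $E_M$ gives $h_\alpha\in L_{M^*}$ with $\int\phi\,d\mu=\sum_{|\alpha|\le l}\int h_\alpha D^\alpha\phi\,dx$. Testing with a standard cut-off function, we get $r_B^l\mu(B)\le C\int_{2B}\sum_\alpha|h_\alpha|$ for $r_B\le1$. By Lemma~\ref{l:weight} and \eqref{compare}, $\mu$ is $l$-admissible.\qed

\subsubsection*{Proof of Theorem \ref{th:gossez}}
We take $G=\rn$. The implication (a)$\Rightarrow$(b) is obvious.

\medskip\noindent\textbf{(c)$\Rightarrow$(a).}
We first show that $w=\cF_l\mu$ belongs to $E_{M^*}$ for every $l$-admissible $\mu$. This is clear for $l\ge N$, as $w$ is then bounded and has bounded support. Let $l<N$, and put
\[
\pi(s)=s^{N'}|\{w>s\}|,\qquad\bar\pi(s)=\sup_{s'\ge s}\pi(s').
\]
By Lemma~\ref{l:distr}, $\pi(s)\le\bar\pi(s)\le C\pi(2^{-N}s)$ for $s\ge s_0$. By convexity, $M^*(t/2)\le\int_0^tM^*(s)\,ds/s\le M^*(t)$. Hence $w$ belongs to $L_{M^*}$ (resp.\ $E_{M^*}$) if and only if
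\[
I(\lambda)=\int_{s_0}^\infty\bar\pi(s)\,M^*(\lambda s)\,s^{-1-N'}ds
\]
is finite for some (resp.\ every) $\lambda>0$.

The function $\bar\pi$ is nonincreasing. Put $s(\tau)=\sup\{s\ge s_0:\bar\pi(s)>\tau\}\in[s_0,\infty]$. By Fubini's theorem, $I(\lambda)$ is finite if and only if
\[
\int_0^{\bar\pi(s_0)}S(\lambda s(\tau))\,d\tau<\infty ,
\]
where $S(\infty)$ is the limit of $S$. Under (c) this does not depend on $\lambda$. So $w\in E_{M^*}$.

Now let $u\in W_0^mL_M(\Omega)$. All the weights $\omega$ used in the proof of (ii)$\Rightarrow$(iii) in Theorem~\ref{th:main} belong to $E_{M^*}$. Thus \eqref{wl1} holds for them, and that proof shows that $u$ satisfies (iii). By Theorem~\ref{th:main}, $u$ satisfies (i).

\medskip\noindent\textbf{(b)$\Rightarrow$(c).}
Suppose that (c) fails. Since $S(2s)-S(s)\le M^*(2s)s^{-N'}$, there are $s_n\to\infty$ with
\[
q_n:=M^*(2s_n)\,s_n^{-N'}\ge2^nS(s_n).
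\]
Let $p_n$ be the power of two in $(q_n/2,q_n]$, and let $r_n=2s_n/M^*(2s_n)$. The inequality $M(M^*(\sigma)/\sigma)\le M^*(\sigma)$ and a direct computation give
\begin{equation}\label{par}
M(1/r_n)\le2s_n/r_n,\qquad s_n^{-1/(N-1)}<p_nr_n\le2s_n^{-1/(N-1)} .
\end{equation}
Put $p_0=r_0=1$. Passing to a subsequence, we may assume that $p_{n+1}\ge2p_n$ and $p_{n+1}r_{n+1}\le p_nr_n/4$ for all $n\ge0$.

We construct a Cantor set $\mathcal C\subset[0,1]$ whose $n$th generation consists of $p_n$ closed intervals of length $r_n$. Each interval of generation $n$ is divided into $p_{n+1}/p_n$ equal parts, of length $d_{n+1}=p_nr_n/p_{n+1}\ge4r_{n+1}$. From each part we keep the central interval of length $r_{n+1}$. Let $F=\mathcal C^{N-1}\times\{0\}$, and let $\mu$ be the natural probability measure on $F$. Let $X_n$ be the set of the centres of the $p_n^{N-1}$ cubes of generation $n$.

We show that $\mu$ is $1$-admissible. Let $d_{n+1}\le r\le d_n$. In $\mathcal C$, an interval of length $2r$ has mass at most $4r/(p_nr_n)$ if $r\le r_n$, and at most $4/p_n$ if $r\ge r_n$. Hence
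\[
r^{1-N}\mu(B(y,r))\le C\big(p_n\max\{r,r_n\}\big)^{1-N}.
\]
If this ball meets $F$, then $\dist(y,X_n)\le C\max\{r,r_n\}$. It follows that
\[
\cF_1\mu\le C+C\sup_{n\ge1}v_n,\qquad\text{where }v_n(y)=\big(p_n\max\{r_n,\dist(y,X_n)\}\big)^{1-N}.
\]
By \eqref{par}, $v_n\le s_n$. Moreover, $|\{v_n>s\}|\le Cs^{-N'}/p_n$. Therefore
\[
\int_{\{v_n>2\}}M^*(v_n/2)\,dy\le C\int_1^{s_n}M^*(s)\,|\{v_n>s\}|\,\frac{ds}s\le C\frac{S(s_n)}{p_n}\le C2^{-n}.
\]
Summing over $n$, we see that $\cF_1\mu\in L_{M^*}(\rn)$.

Let $B$ be a ball containing $F$. The set $\Omega=B\setminus F$ is bounded, open, and connected. Let
\[
u=\chi\,x_N^{m-1},\qquad\text{where }\chi\in C_0^\infty(B)\text{ equals }1\text{ near }F .
\]
Then $D^{m-1}u$ is continuous and nonzero on $F\subset\partial\Omega$. So $u$ violates condition (iii) of Theorem~\ref{th:main}, and it is not a modular limit of functions from $C_0^\infty(\Omega)$.

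It remains to show that $u\in W_0^mL_M(\Omega)$. Take $\psi\in C_0^\infty((-1,1)^N)$ equal to $1$ near $[-\frac12,\frac12]^N$, and put
\[
\psi_n(x)=\sum_{z\in X_n}\psi\big((x-z)/r_n\big).
\]
The summands have disjoint supports, and $u-\psi_nu\in C_0^\infty(\Omega)$ for large $n$. By \eqref{par}, the support $U_n$ of $\psi_n$ has measure at most $2^Np_n^{N-1}r_n^N\le Cr_n/s_n$. On it $|x_N|\le r_n$, so $|D^\alpha(\psi_nu)|\le C_3/r_n$ for $|\alpha|\le m$. Hence
\[
\varrho\big(D^\alpha(\psi_nu)/C_3\big)\le M(1/r_n)\,|U_n|\le C .
\]
For $h\in E_{M^*}$ we have $\|h\one_{U_n}\|_{L_{M^*}}\to0$. By H\"older's inequality, $\psi_nu\to0$ in $\sigma(L_M,E_{M^*})$. Thus $u\in W_0^mL_M(\Omega)$, and (b) fails.\qed

\begin{remark}\label{rem:gap}
For the pair $(\Omega,u)$ just constructed,
\[
0=\inf_{v\in W_0^mL_M(\Omega)}\int_\Omega M(|D^m(u-v)|)\,dx<\inf_{v\in C_0^\infty(\Omega)}\int_\Omega M(|D^m(u-v)|)\,dx .
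\]
Indeed, suppose that the second infimum is zero. The modular Poincar\'e inequality on $B$, applied to $u-v\in C_0^\infty(B)$ and its derivatives, then makes $u$ a modular limit of functions from $C_0^\infty(\Omega)$, which it is not. This is a Lavrentiev gap for an autonomous, isotropic, convex energy with a smooth datum.
\end{remark}

\section*{Appendix}
\subsubsection*{Proofs of Examples}
Example 1 is clear, and so is (H1) in Examples 3 and 4. By convexity, (H2) follows if $M(x,s)\le CM(y,s)+C$ for nearby points $x,y$ with $|x-y|^NM(y,s)\le1$.

In Example 2 one assumes that $M(x,s)\le\varphi(|x-y|,s)M(y,s)$ for $|x-y|\le1/2$. Here $\varphi$ is nondecreasing in both variables, and $\varphi(\ve,c\ve^{-N/p})$ stays bounded as $\ve\to0$ for every $c$. The exponent $p\ge1$ is such that $M(y,s)\ge c's^p$ for $s\ge1$. A finite covering argument gives (H1). If $|x-y|^NM(y,s)\le1$, then $s\le c|x-y|^{-N/p}$. So $\varphi(|x-y|,s)\le C$ when $|x-y|$ is small.

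In Example 3 the case $s\le1$ is trivial. Otherwise $1\le s\le|x-y|^{-N}$, and so $s^{|p(x)-p(y)|}\le C$.

In Example 4 we have $s\le|x-y|^{-N/p}$, and so $|a(x)-a(y)|s^q\le C|x-y|^{\alpha-N(q-p)/p}s^p\le Cs^p$.\qed

\subsubsection*{Proof of Lemma \ref{l:jensen}}
Choose $s>0$ with $M(x,s/A)=D+2$. Then $M(y,s)>D$ for all $y\in B\cap G$. Indeed, otherwise $|x-y|^NM(y,s)\le1$, and (H2) would give $M(x,s/A)\le D+1$. By convexity, $g(y)\le s+sM(y,g(y))/D$. Averaging gives $\fint_Bg\le2s$. Hence $M(x,\frac1{2A}\fint_Bg)\le D+2\le3D$.\qed

\subsubsection*{Proof of Lemma \ref{l:moll}}
Write $T_tv(x)=\fint_{B(x,t)}|v|$, and let $\varrho(v)<\infty$. By Lemma~\ref{l:jensen} and the absolute continuity of the integral, for all small $t$ and all $x\in\Omega$,
\begin{equation}\label{aver}
M\big(x,T_tv(x)/(2A)\big)\le3+3\,T_t\big(M(\cdot,|v|)\big)(x).
\end{equation}
The right-hand side converges in $L^1$ on bounded sets as $t\to0$. We also have $|J_\ve*v|\le CT_\ve v$ and $J_\ve*v\to v$ a.e. So (a) follows from Vitali's convergence theorem.

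For (b) we may assume that $\varrho(\nabla\phi)<\infty$. Almost everywhere,
\[
|\phi-J_\ve*\phi|\le C\int_0^\ve T_t(\nabla\phi)\,dt .
\]
By \eqref{aver} and Jensen's inequality in $t$, we get $\int_\Omega M(x,|\phi-J_\ve*\phi|/(C\ve))\,dx<\infty$ for small $\ve$, with $C$ independent of $\ve$. The function $J_\ve*\phi$ is bounded and has bounded support, so $\phi\in L_M(\Omega)$. If $\supp\phi\subset\Omega$, then $J_\ve*\phi\in E_M(\Omega)$ for small $\ve$. Since $\ve$ is arbitrarily small, $\phi\in E_M(\Omega)$.\qed

\subsubsection*{Proof of Lemma \ref{l:box}}
Fix $t$ such that $\{\phi>t\}$ has locally finite perimeter. If $B$ is a controlled ball with $|B\cap\{\phi>t\}|=\tau|B|$, then the relative isoperimetric inequality gives
\[
\mu(B)\le r_B^{N-1}\inf_Bw\le C\int_Bw\,dP_t .
\]
By Besicovitch's covering theorem, every Borel set of centres of such balls has $\mu$-measure at most $C\int w\,dP_t$. Integrating in $t$ and using \eqref{coarea}, we obtain (a).

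For (b) we may replace $w$ by $w\one_U$. Let $t>t_0:=2|B(0,s_0)|^{-1}\int_U\phi$. Then $\{\phi>t\}$ fills less than half of every ball of radius $s_0$ centred in $\supp\mu$. It has density one at $\mu$-a.e.\ of its points. So $\mu$-a.e.\ such point is the centre of a controlled ball as above, with $\tau=1/2$. Hence $\mu(\{\phi>t\})\le C\int w\,dP_t$ for a.e.\ $t>t_0$. We integrate over $t>t_0$ and bound the remaining part of $\int\phi\,d\mu$ by $t_0\mu(\rn)$.\qed

\subsubsection*{Proof of Lemma \ref{l:chain}}
Let $j\ge1$. By \eqref{carl}, $w_j\in L^1(\rn)$. We show that every ball $D$ of radius $s\le\delta/12$ satisfies
\begin{equation}\label{step}
s^{1-N}\int_Dw_j\,dx\le C\inf_D(w_{j+1}+1).
\end{equation}
We estimate separately the contributions to $w_j$ of three groups of balls $B\in\cB$ meeting $D$.

The balls of $\cB_0$ contribute a bounded amount.

If $B\notin\cB_0$ and $r_B>s$, then $D\subset3B\subset\widehat B$. So
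\[
s\,r_B^{j-N}\nu(B)\le C\,r_{\widehat B}^{j+1-N}\nu(\widehat B)\le C\inf_Dw_{j+1}.
\]

The balls with $r_B\le s$ lie in $3D$. If there is one, centred at $x$, then $3D\subset B_*:=B(x,6s)^\sharp$, and $r_{B_*}$ is comparable with $s$. By \eqref{carl}, these balls contribute to the left-hand side of \eqref{step} at most
\[
Cs^{1-N}\sum_{B\subset B_*}r_B^j\nu(B)\le C\,r_{B_*}^{j+1-N}\nu(B_*)\le C\inf_Dw_{j+1}.
\]

This proves \eqref{step}. Now Lemma~\ref{l:box}(b), with $\mu=w_j\,dx$ and $\phi=|D^jv|$, gives for $j<l$
\[
\int|D^jv|\,w_j\le C\int|D^{j+1}v|\,w_{j+1}+C\int_U\big(|D^jv|+|D^{j+1}v|\big).
\]
It remains to iterate.\qed

\subsubsection*{Proof of Lemma \ref{l:weight}}
Put $a_B=r_B^{l-N}\nu(B)$ and $d(B)=r_B^l\nu(B)$. Every ball of $\cB$ lies in a ball of $\cB_0$. So $\sum_{B\in\cB}d(B)<\infty$ by \eqref{carl}. We may normalize $h$ so that $M^*(\cdot,h)$ is integrable, at the price of a constant in the hypothesis.

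Let $a_0=\max\{1,\max_{B\in\cB_0}a_B\}$. A ball outside $\cB_0$ which is not a peak ball can be replaced by its parent in the definition of $w_l$. Hence on $\{w_l>a_0\}$ the function $w_l$ is the supremum of $a_B\one_B$ over the peak balls with $a_B>a_0$. On the rest of its bounded support $w_l$ is bounded. It therefore suffices to bound
\[
\int g\max_{B\in\mathcal P}a_B\one_B\,dx
\]
uniformly over finite families $\mathcal P$ of peak balls with $a_B>1$. Here $g\ge0$ is an arbitrary element of $L_M(G)$, which we may scale so that $\varrho(g)$ is small in terms of $N$.

Split $\bigcup\mathcal P$ into disjoint measurable sets $F_B\subset B$ on which the maximum equals $a_B$. Put
\[
t_B=\fint_Bg\one_{F_B},\qquad\Gamma=\max_{B\in\mathcal P}t_B\one_{\kappa B}.
\]
Up to a dimensional factor, the integral in question equals $\sum_{B\in\mathcal P}d(B)\,t_B$.

Fix $t>0$. From the balls of $\mathcal P$ with $t_B>t$, taken in order of decreasing radius, select a family $\mathcal P_t$ such that the balls $\kappa B$ are disjoint. Each ball with $t_{B'}>t$ then lies in $4\kappa B\subset\widehat B$ for some $B\in\mathcal P_t$. For a peak ball, $d(\widehat B)\le\Lambda^Nd(B)$. So, by \eqref{carl} and the hypothesis,
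\[
\sum_{t_{B'}>t}d(B')\le C\sum_{B\in\mathcal P_t}d(\widehat B)\le C\sum_{B\in\mathcal P_t}\int_{\kappa B}h\le C\int_{\{\Gamma>t\}}h .
\]
Integration in $t$ gives $\sum_Bd(B)t_B\le C\int h\Gamma$.

Since $\delta$ and $\varrho(g)$ are small, Lemma~\ref{l:jensen} applies to $g\one_{F_B}$ on $B$, at every point of $\kappa B\cap G$. By Young's inequality,
\[
\frac1{2A}\int h\Gamma\le\int M^*(\cdot,h)+\sum_{B\in\mathcal P}\int_{\kappa B\cap G}M\Big(x,\frac{t_B}{2A}\Big)dx
\le\int M^*(\cdot,h)+C\sum_{B\in\mathcal P}\Big(|B|+\int_{F_B}M(\cdot,g)\Big).
\]
The sets $F_B$ are disjoint, and $|B|\le Cd(B)$ because $a_B>1$. So the right-hand side is bounded independently of $\mathcal P$.\qed

\subsubsection*{Proof of Lemma \ref{l:distr}}
Let $w=\cF_l\mu$, $\mu\neq0$, and $s\ge s_0:=5^N\mu(\rn)$. If $w(y)>s$, let $r_s(y)$ be the supremum of the radii $r\le1$ with $\mu(B(y,r))>sr^{N-l}$. Then $r_s(y)\le1/5$, and the ball $B=B(y,r_s(y))$ satisfies
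\[
\mu(B)\ge s\,r_B^{N-l},\qquad\mu(5B)\le s\,(5r_B)^{N-l},\qquad B\subset\{w>2^{-N}s\}.
\]
By Vitali's lemma there are disjoint balls $B_i$ of this form such that every ball of this form lies in some $5B_i$. Let $B_j'$ be the corresponding disjoint family at the level $s'\ge s$. Since $r_{s'}\le r_s$, each $B_j'$ lies in some $5B_i$. With $q=N/(N-l)\ge N'$ we obtain
\[
|\{w>s'\}|\le C\sum_j\Big(\frac{\mu(B_j')}{s'}\Big)^q\le C\sum_i\Big(\frac{\mu(5B_i)}{s'}\Big)^q\le C\Big(\frac s{s'}\Big)^{q}\sum_i|B_i|\le C\Big(\frac s{s'}\Big)^{N'}|\{w>2^{-N}s\}|.\qed
\]

\subsubsection*{Proof of Corollary \ref{co:conj}}
Repeated use of Lemma~\ref{l:moll}(b) gives $u\in W^mL_M(\Omega)$. All derivatives of $u$ vanish a.e.\ outside $\Omega\cap\supp u$. So their approximate lower limits are zero at every point of $\partial\Omega$, and Theorem~\ref{th:main} applies. Since $\Omega$ is bounded, modular convergence implies convergence in $W^{m,1}(\Omega)$.\qed

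\subsubsection*{Proof of Corollary \ref{co:gap}}
Denote the right-hand side by $\beta$. As $C_0^\infty(\Omega)\subset X$, only one inequality needs proof. For fields $\xi$ with components in $E_M(\Omega)$ put
\[
\Psi(\xi)=\inf_{\varphi\in C_0^\infty(\Omega)}\varrho(\xi+D^m\varphi).
\]
This function is convex and $0\le\Psi\le\varrho$, so it is continuous. Let $h\in L_{M^*}$ be a subgradient of $\Psi$ at $D^mu_0$. Since $\Psi$ is invariant under adding $D^m\varphi$, we have $\int h\cdot D^m\varphi=0$ for $\varphi\in C_0^\infty(\Omega)$. Moreover,
\[
\varrho(\xi)\ge\beta+\int_\Omega h\cdot(\xi-D^mu_0)\,dx\qquad\text{for all }\xi\in E_M .
\]
This inequality extends to $\xi\in L_M$: restrict $\xi$ to increasing compact sets on which it is bounded, and pass to the limit. If $v\in X$, then $\int h\cdot D^mv=0$ by Theorem~\ref{th:main}(ii). Taking $\xi=D^m(u_0+v)$ gives $\varrho(D^m(u_0+v))\ge\beta$.\qed

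\end{document}
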